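\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbf{E}}
\newcommand{\pE}{\widetilde{\mathbf{E}}}
\newcommand{\vbls}{\mathrm{vbls}}
\newcommand{\cons}{\mathrm{cons}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\CSP}{\mathrm{CSP}}
\newcommand{\gen}[1]{\langle #1\rangle}

\title{A short proof of the sum of squares lower bound\\ for refuting any CSP}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $P$ be a $k$-ary predicate that is $\delta$-close to supporting a $t$-wise uniform distribution. Kothari, Mori, O'Donnell, and Witmer proved that the sum of squares (SOS) algorithm needs degree $\Omega\bigl(\frac{n}{\Delta^{2/(t-1)}\log\Delta}\bigr)$ to $(\delta+o(1))$-refute a random instance of $\CSP(P)$ with $n$ variables and $\Delta n$ constraints. When $\delta=0$, it needs this degree to refute the instance at all.

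We give a short, self-contained proof, for every alphabet and with no loss in the parameters. The pseudoexpectation is given by one formula. We assign a rank to each subinstance, and call a subinstance closed if every small extension raises its rank. A double count shows that any two closed subinstances interact only through their intersection, which is again closed. Positive semidefiniteness follows in a few lines.
\end{abstract}

\section{Introduction}

Why is the moment matrix positive semidefinite?

This is the hard question in most SOS lower bounds. For random XOR equations it has a short answer: the monomials fall into equivalence classes, and different classes are orthogonal. For general constraint satisfaction problems (CSPs) the known answers are much longer. This paper gives an answer for general CSPs that is about as short as the one for XOR.

\subsection{Random CSPs}

Fix a finite alphabet $\Omega$ and a predicate $P:\Omega^k\to\{0,1\}$. A \emph{literal} is a variable with a permutation of $\Omega$ applied to it. A random instance of $\CSP(P^\pm)$ has $n$ variables and $m=\Delta n$ constraints. Each constraint $f$ independently picks a uniformly random tuple of $k$ distinct variables, its \emph{scope}, and applies $P$ to literals on them. How the literals are chosen will not matter. We write $P_f:\Omega^n\to\{0,1\}$ for the resulting function, and $\val=\frac1m\sum_f P_f$.

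To \emph{weakly refute} an instance is to certify that it is unsatisfiable. To \emph{$\delta$-refute} it is to certify that $\val\le 1-\delta$ everywhere. A distribution is \emph{$t$-wise uniform} if all its marginals on at most $t$ coordinates are uniform. Let $\delta_P(t)$ be the least total variation distance between a $t$-wise uniform distribution on $\Omega^k$ and a distribution supported on $P^{-1}(1)$.

\subsection{Prior results, and prior proofs}

Grigoriev~\cite{Gri01} and Schoenebeck~\cite{Sch08} proved SOS lower bounds for XOR. For predicates supporting a pairwise uniform distribution, Benabbas, Georgiou, Magen, and Tulsiani~\cite{BGMT12} used a closure operator to build consistent local distributions. Barak, Chan, and Kothari~\cite{BCK15} proved that such distributions give SOS solutions on pruned random instances of constant density.

Kothari, Mori, O'Donnell, and Witmer~\cite{KMOW17} then obtained the full tradeoff between density, degree, and refutation strength. It matches the algorithms of~\cite{AOW15,RRS17} up to lower-order factors. Their proof defines a closure, bounds its size, and shows that the resulting local distributions are consistent. It then runs Gram--Schmidt on all monomials. A nested induction maintains a witness subgraph for each intermediate polynomial, using a lemma on vertex separators and a separate argument for vectors of norm zero.

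Chan, Ng, and Peng~\cite{CNP24} simplified the construction of the SDP solution. Theirs is the simplest earlier proof we know of, and the closest to ours. As we recall it (we have not rechecked its details), it replaces Gram--Schmidt by an orthogonal decomposition. It keeps the closure-based local distributions, and gets the necessary conditional independence from an enlarged closure and connectivity arguments. More recently, Chan, d'Orsi, and Xu~\cite{CDX26} extended the lower bound to nonuniform marginals, and Zhu, Ren, and Liu~\cite{ZRL26} removed the factor $\log\Delta$ in the case of XOR.

\subsection{Our result}

We reprove the two main theorems of~\cite{KMOW17} in the following form. Let $2\le t\le k$, $\Delta\ge1$, and $0<\beta<1$, and put
\[
 \Lambda=\Delta^{2/(t-1)},\qquad
 D^*=\Bigl(\frac{\beta^4}{2^{33k}}\Bigr)^{1/(t-1)}\cdot\frac{n}{\Lambda\,(2+\ln\Lambda)}.
\]
Let $D\le D^*$ be an integer. We assume $2D\ge\deg P$, since otherwise degree-$2D$ SOS cannot express the constraints. Degrees and pseudoexpectations are defined in Section~\ref{sec:sos}.

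\begin{theorem}\label{thm:strong}
With probability at least $1-\beta$, a random instance of $\CSP(P^\pm)$ with $\Delta n$ constraints has a degree-$2D$ pseudoexpectation with $\pE[\val]\ge1-\delta_P(t)-1/\sqrt n$. Hence degree-$2D$ SOS does not $(\delta_P(t)+\epsilon)$-refute it for any $\epsilon>1/\sqrt n$.
\end{theorem}

\begin{theorem}\label{thm:weak}
If $\delta_P(t)=0$, then with probability at least $1-\beta$ there is a degree-$2D$ pseudoexpectation satisfying all the identities $1-P_f=0$. Hence degree-$2D$ SOS does not weakly refute the instance.
\end{theorem}

\begin{remark}
These imply Theorems 1.1 and 1.2 of~\cite{KMOW17} and their precise versions, Theorems 7.1 and 7.2. There the degree is $\frac{\beta^{O(1/t)}}{k\,2^{O(k/t)}}\cdot\frac{n}{\Lambda\log\Delta}$ and the error is $\epsilon=2^{\log n/(2\log\Delta)}/\sqrt n$. As in that paper, nothing depends on $|\Omega|$, and $k$ may grow with $n$. For example, $D^*=\Omega(n)$ when $t=\Omega(k)$, $\Delta=2^{O(k)}$, and $\beta=2^{-k}$.
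\end{remark}

\section{Technical framework}

As in~\cite{KMOW17}, the theorems come from a deterministic statement about expanding instances.

\subsection{Instances and subinstances}

\begin{notation}[Instance]
Fix an integer $\tau\ge3$. An \emph{instance} has variables $1,\dots,n$ and finitely many constraints. Each constraint $f$ has a set of variables $N(f)$ and a $(\tau-1)$-wise uniform distribution $\mu_f$ on $\Omega^{N(f)}$. For a set $F$ of constraints, $N(F)=\bigcup_{f\in F}N(f)$.
\end{notation}

\begin{definition}[Subinstance, rank]
A \emph{subinstance} $A$ is a set of variables and constraints that contains $N(f)$ whenever it contains $f$. We write $\vbls(A)$ and $\cons(A)$ for its two parts, and $c(A)=|\cons(A)|$. Its \emph{rank} is
\[
 r(A)=|\vbls(A)|-\sum_{f\in\cons(A)}\Bigl(|N(f)|-\frac\tau2\Bigr).
\]
A set $F$ of constraints generates the subinstance $\gen F=F\cup N(F)$.
\end{definition}

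Thus a set $S$ of variables is a subinstance of rank $|S|$, and a single constraint generates a subinstance $\gen f$ of rank $\tau/2$. Unions and intersections of subinstances are subinstances. Since $r(A)$ is a sum of weights over the elements of $A$,
\begin{equation}\label{eq:modular}
 r(A\cup B)+r(A\cap B)=r(A)+r(B).
\end{equation}

\subsection{Expanding instances}

Fix real parameters $s\ge1$ and $\zeta>0$.

\paragraph{Expansion Assumption.} \emph{Every subinstance $A$ with $c(A)\le3s$ has $r(A)\ge\frac\zeta2\,c(A)$.}

\medskip
Extra variables only raise the rank, so it suffices to check this when $A=\gen F$. Call a constraint \emph{exceptional} if it belongs to a set $F$ with $2\le|F|\le3s$ and $r(\gen F)\le(\tau-1)/2$. The next proposition is the usual union bound, and is proved in Appendix~\ref{app:random}.

\begin{proposition}\label{prop:random}
Let $\lambda=\tau-2$, $\Gamma=ek2^k$, $\Delta\ge1$, $0<\beta<1$, and $0<\zeta\le\lambda/2$. Suppose that
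\begin{equation}\label{eq:s}
 \frac{3ks}{n}\le\Bigl(\frac{\beta}{8\Gamma^2\Delta}\Bigr)^{2/(\lambda-\zeta)}.
\end{equation}
Choose $m=\Delta n$ random scopes of size $k$. With probability at least $1-\beta$, the Expansion Assumption holds and at most $m/\sqrt n$ constraints are exceptional.
\end{proposition}

\subsection{Sum of squares, and pseudoexpectations}\label{sec:sos}

A function $\Omega^n\to\mathbb R$ has \emph{degree at most $d$} if it is a sum of functions that each depend on at most $d$ variables. Equivalently, it is computed by a polynomial of degree at most $d$ in the indicators $1[x_i=a]$. Because we work with functions, the usual relations among these indicators hold automatically.

\begin{definition}
A \emph{degree-$2D$ pseudoexpectation} is a linear functional $\pE$, defined at least on the functions of degree at most $2D$, such that $\pE[1]=1$ and $\pE[p^2]\ge0$ whenever $\deg p\le D$. It \emph{satisfies the identity} $u=0$ if $\pE[uq]=0$ whenever $\deg u+\deg q\le2D$.
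\end{definition}

Applying $\pE$ to a purported proof shows that degree-$2D$ SOS cannot refute identities that $\pE$ satisfies, and cannot certify an upper bound on $\val$ smaller than $\pE[\val]$.

\subsection{Main result}

\begin{theorem}\label{thm:main}
Suppose the Expansion Assumption holds, and let $D$ be an integer with $0\le D\le\zeta s/2$. There is a linear functional $\pE$ on all functions $\Omega^n\to\mathbb R$ such that:
\begin{enumerate}
\item[(a)] $\pE$ is a degree-$2D$ pseudoexpectation.
\item[(b)] For every constraint $f$ and every function $u\ge0$ of the variables $N(f)$ that vanishes on $\supp(\mu_f)$, the functional $\pE$ satisfies the identity $u=0$.
\item[(c)] If $f$ is not exceptional, then $\pE[u]=\E_{\mu_f}[u]$ for every function $u$ of the variables $N(f)$.
\end{enumerate}
\end{theorem}

\begin{remark}
This also recovers the positivity theorem of~\cite[Theorem 6.1]{KMOW17}, with the same constant. Their Plausibility Assumption concerns subgraphs of the factor graph with $c\le2\cdot\mathrm{SMALL}$ constraints, each of degree at least $\tau$. It requires $(\tau-\zeta)c\ge2(e-v)$, where $e$ and $v$ count edges and variables. Discard the constraints of arity below $\tau$, whose distributions are uniform. For the subgraph of all edges at $F$, the inequality reads $r(\gen F)\ge\frac\zeta2|F|$. So we may take $s=\frac23\mathrm{SMALL}$, which allows every $D\le\frac13\zeta\cdot\mathrm{SMALL}$.
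\end{remark}

\section{Sketch of our techniques}

\subsection{Constructing the pseudoexpectation}

Let $\phi_f$ be the density of $\mu_f$. If the instance were satisfiable, we could try to weight assignments by $\prod_f\phi_f$. We instead write $\phi_f=1+\psi_f$, expand the product, and drop the terms involving more than $2s$ constraints. This gives one signed measure on $\Omega^n$, so there is no consistency to prove.

The functional is essentially that of~\cite{BGMT12,KMOW17}, and a similar expansion appears in the consistency proof of~\cite{KMOW17}. Truncating a planted density is the idea of pseudo-calibration~\cite{BHK16}; see~\cite{BR19} for its use with CSPs.

\subsection{Proving positivity}

Suppose that some set $F$ of outside constraints creates a correlation between subinstances $A$ and $B$. We could absorb $F$ into $A$, or we could absorb it into $B$. Our key lemma says that \emph{the two resulting changes in rank sum to at most zero}. So no such $F$ exists if $A$ and $B$ are both \emph{closed}, meaning that every small extension strictly raises the rank. Closed subinstances therefore interact only through their intersection.

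That intersection is closed too. Take a function on a closed $A$ that is orthogonal to the functions on all smaller closed subinstances. It is then orthogonal to the functions on every closed $B\not\supseteq A$. This splits the moment matrix into blocks, and each block comes from a true probability distribution.

For an example, take the star of 3-XOR constraints $f_i:x_0x_iy_i=b_i$ discussed in~\cite{KMOW17}, with $\tau=3$. The set $\{x_i,y_i\}$ has rank $2$. It is not closed, because $\gen{f_i}$ has rank $3/2$. The subinstances $\gen{f_i}$ are closed, and any two meet in the closed set $\{x_0\}$, which carries all the correlation between them.

\paragraph{What is borrowed.} The rank is half of the ``revenue'' of~\cite{KMOW17}. The way expansion bounds sizes in Lemma~\ref{lem:closed}(iii), the union bound, and the counting of exceptional constraints also follow that paper. Defining closed sets by a vertices-minus-relations count is modeled on Hrushovski's predimension method~\cite{Hru93}. Section~\ref{sec:psd} is a decomposition of Efron--Stein type~\cite{ES81}, and proving positivity through local orthogonal pieces and conditional independence goes back to~\cite{BCK15,KMOW17,CNP24}. Our contribution is to index the pieces by rank-closed subinstances, and to prove their independence by the two-sided count of Lemma~\ref{lem:key}. This removes the consistency theorem, the witnesses, and all reasoning about paths and separators.

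\section{Closed subinstances}\label{sec:closed}

Sections~\ref{sec:closed}--\ref{sec:psd} prove Theorem~\ref{thm:main}, and we assume its hypotheses throughout.

\begin{definition}
A subinstance $H$ is \emph{small} if $c(H)\le2s$. A subinstance $A$ is \emph{closed} if $c(A)\le s$ and
\[
 r(A\cup H)>r(A)\qquad\text{for every small }H\not\subseteq A.
\]
By~\eqref{eq:modular}, this inequality is equivalent to $r(A\cap H)<r(H)$.
\end{definition}

\begin{lemma}\label{lem:closed}
\textup{(i)} The empty subinstance is closed.
\textup{(ii)} If $A$ and $B$ are closed, so is $A\cap B$.
\textup{(iii)} Every subinstance $A_0$ with $c(A_0)\le s$ and $r(A_0)\le D$ is contained in a closed one.
\end{lemma}

\begin{proof}
(i) A nonempty small $H$ has positive rank. This follows from expansion if $H$ contains a constraint, and is clear otherwise.

(ii) If $H$ is small then so is $B\cap H$, and hence
\[
 r(A\cap B\cap H)\le r(B\cap H)\le r(H).
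\]
Equality on the right forces $H\subseteq B$, and equality on the left then forces $H\subseteq A$.

(iii) Take $A\supseteq A_0$ maximal subject to $c(A)\le s$ and $r(A)\le D$. Suppose $H$ is small and $r(A\cup H)\le r(A)$. Since $c(A\cup H)\le3s$, expansion gives $c(A\cup H)\le2D/\zeta\le s$. By maximality, $H\subseteq A$.
\end{proof}

\section{Defining the pseudoexpectation}

\subsection{The formula}

We write $\E$ for expectation over a uniformly random $x\in\Omega^n$. For a constraint $f$, a subinstance $A$, and a set $F$ of constraints, put
\[
 \phi_f(x)=|\Omega|^{|N(f)|}\mu_f(x_{N(f)}),\qquad
 \psi_f=\phi_f-1,\qquad
 \phi_A=\prod_{f\in\cons(A)}\phi_f,\qquad
 \psi_F=\prod_{f\in F}\psi_f.
\]
Note that $\phi_A\ge0$. Let $W_A$ be the space of functions that depend only on $\vbls(A)$.

\begin{definition}
For every $u:\Omega^n\to\mathbb R$, define
\begin{equation}\label{eq:pE}
 \pE[u]=\sum_{F\,:\,|F|\le2s}\E[u\,\psi_F],
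\end{equation}
where $F$ ranges over sets of constraints, including the empty set.
\end{definition}

\subsection{The key lemma}

\begin{lemma}\label{lem:key}
Let $A$ and $B$ be any subinstances, and let $F$ be a set of constraints disjoint from $A\cup B$. If $\E[u\,\psi_F]\ne0$ for some $u\in W_{A\cup B}$, then
\[
 r(A\cup\gen F)+r(B\cup\gen F)\le r(A)+r(B).
\]
\end{lemma}

\begin{proof}
Fix an orthonormal basis $\chi_0=1,\chi_1,\dots,\chi_{|\Omega|-1}$ for the real functions on $\Omega$ under the uniform distribution. Expand $\phi_f$ in the products $\prod_{i\in T}\chi_{a_i}(x_i)$, where $T\subseteq N(f)$ and all $a_i\ne0$. The coefficient of such a product is its mean under $\mu_f$. This is $1$ for $T=\emptyset$, and $0$ for $1\le|T|\le\tau-1$. So $\psi_f$ is a linear combination of products with $|T|\ge\tau$.

By hypothesis, we can therefore choose one product for each $f\in F$, on a set $T_f\subseteq N(f)$ with $|T_f|\ge\tau$, so that
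\[
 \E\Bigl[u\prod_{f\in F}\prod_{i\in T_f}\chi_{a_{f,i}}(x_i)\Bigr]\ne0.
\]
No variable outside $A\cup B$ lies in exactly one $T_f$, since averaging over that variable would give $0$.

Now let each $f\in F$ pay one token to each variable of $T_f$, and two tokens to each variable of $N(f)\setminus T_f$. It pays at most $2|N(f)|-\tau$ tokens. Every variable of $N(F)$ receives at least one token. Those outside $A\cup B$ receive at least two, because a variable with exactly one token lies in exactly one $T_f$. Thus each $i\in N(F)$ receives at least $1[i\notin A]+1[i\notin B]$ tokens, and
\[
 |N(F)\setminus A|+|N(F)\setminus B|\le2\sum_{f\in F}\Bigl(|N(f)|-\frac\tau2\Bigr).
\]
This is the claim, since $r(A\cup\gen F)-r(A)=|N(F)\setminus A|-\sum_{f\in F}(|N(f)|-\tau/2)$, and likewise for $B$.
\end{proof}

\begin{proposition}\label{prop:pair}
If $A$ and $B$ are closed and $u\in W_{A\cup B}$, then $\pE[u]=\E[u\,\phi_{A\cup B}]$.
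\end{proposition}

\begin{proof}
Consider a term $F$ of~\eqref{eq:pE} for which $F'=F\setminus(A\cup B)$ is nonempty. The subinstance $\gen{F'}$ is small and lies in neither $A$ nor $B$, so adding it strictly raises the rank of each. Apply Lemma~\ref{lem:key} to $F'$ and the function $u\,\psi_{F\setminus F'}\in W_{A\cup B}$. It shows that the term vanishes.

The remaining terms have $F\subseteq\cons(A\cup B)$. All such $F$ occur in~\eqref{eq:pE}, because $c(A\cup B)\le2s$. Their functions $\psi_F$ sum to $\prod_{f\in\cons(A\cup B)}(1+\psi_f)=\phi_{A\cup B}$.
\end{proof}

Taking $B=A$, we get
\begin{equation}\label{eq:local}
 \pE[u]=\E[u\,\phi_A]\qquad\text{for closed $A$ and $u\in W_A$}.
\end{equation}
In particular, the case $A=\emptyset$ gives $\pE[1]=1$.

\subsection{Satisfying the constraints}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
If $\deg u<\tau$, then $\E[u]=\E_{\mu_f}[u]=0$, so $u$ is identically zero. We may therefore assume $\tau\le\deg u\le2D$. It suffices to show that $\pE[uq]=0$ when $q$ depends on at most $2D-\tau$ variables.

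Split those variables into sets $S$ and $S'$ with $|S|\le\max(0,D-\tau)$ and $|S'|\le D$. Then $r(\gen f\cup S)\le\tau/2+|S|\le D$. Lemma~\ref{lem:closed}(iii) gives closed subinstances $A\supseteq\gen f\cup S$ and $B\supseteq S'$. By Proposition~\ref{prop:pair}, $\pE[uq]=\E[uq\,\phi_{A\cup B}]$. This is $0$ because $u\,\phi_f=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(c)]
The terms $F=\emptyset$ and $F=\{f\}$ of~\eqref{eq:pE} sum to $\E[u\,\phi_f]=\E_{\mu_f}[u]$. Suppose some other term $F$ is nonzero, and let $F'=F\setminus\{f\}\neq\emptyset$. Apply Lemma~\ref{lem:key} to $F'$, with $A=\gen f$, $B=\emptyset$, and the function $u\,\psi_{F\setminus F'}$. It gives
\[
 r(\gen{F'\cup\{f\}})+r(\gen{F'})\le\tau/2.
\]
The rank $r(\gen{F'})$ is positive by expansion and is a multiple of $\frac12$. Hence $r(\gen{F'\cup\{f\}})\le(\tau-1)/2$. Since $2\le|F'\cup\{f\}|\le2s+1\le3s$, the constraint $f$ is exceptional.
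\end{proof}

\section{The proof of positive semidefiniteness}\label{sec:psd}

For closed $A$, define two subspaces of $W_A$:
\[
 W_{<A}=\sum_{\text{closed }C\subsetneq A}W_C,\qquad
 Y_A=\bigl\{g\in W_A:\ \pE[gh]=0\text{ for all }h\in W_{<A}\bigr\}.
\]
Here $W_{<\emptyset}=\{0\}$. These functions may have degree above $D$. That is harmless, as~\eqref{eq:pE} defines $\pE$ on all functions.

\begin{lemma}\label{lem:orth}
If $A\ne B$ are closed, $g\in Y_A$, and $h\in Y_B$, then $\pE[gh]=0$.
\end{lemma}

\begin{proof}
By symmetry assume $A\not\subseteq B$. Then $A\cap B$ is a proper subinstance of $A$, and it is closed by Lemma~\ref{lem:closed}(ii). Let $\phi'$ be the product of $\phi_f$ over $f\in\cons(B)\setminus\cons(A)$. Averaging $h\phi'\in W_B$ over the variables outside $A$ gives a function $h'\in W_{A\cap B}\subseteq W_{<A}$. By Proposition~\ref{prop:pair} and~\eqref{eq:local},
\[
 \pE[gh]=\E[g\phi_A\cdot h\phi']=\E[g\phi_A\cdot h']=\pE[gh']=0.\qedhere
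\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
We have already seen that $\pE[1]=1$. Let $A$ be closed and $g\in W_A$. Project $\sqrt{\phi_A}\,g$ orthogonally onto the subspace $\sqrt{\phi_A}\,W_{<A}$, in the standard inner product. Write the projection as $\sqrt{\phi_A}\,g'$ with $g'\in W_{<A}$. By~\eqref{eq:local}, $g-g'\in Y_A$. Thus $W_A=Y_A+W_{<A}$, and induction on $|A|$ gives $W_A=\sum_{\text{closed }C\subseteq A}Y_C$.

By Lemma~\ref{lem:closed}(iii), every set of at most $D$ variables lies in a closed subinstance. So any $p$ of degree at most $D$ can be written as $p=\sum_{\text{closed }A}y_A$ with $y_A\in Y_A$. By Lemma~\ref{lem:orth} and~\eqref{eq:local},
\[
 \pE[p^2]=\sum_A\pE[y_A^2]=\sum_A\E[y_A^2\,\phi_A]\ge0.\qedhere
\]
\end{proof}

\section{Finishing up by choosing parameters}

\begin{proof}[Proof of Theorems~\ref{thm:strong} and~\ref{thm:weak}]
Put $\delta=\delta_P(t)$, $\tau=t+1$, and $\lambda=t-1$. Some $t$-wise uniform distribution satisfies $P$ with probability at least $1-\delta$. Pulling it back through the literals of $f$ gives a $t$-wise uniform $\mu_f$ with $\E_{\mu_f}[P_f]\ge1-\delta$.

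If $2D\le t$, then $\deg P_f\le t$, so $\E[P_f]=\E_{\mu_f}[P_f]\ge1-\delta$. In this case the true expectation $\E$ proves both theorems. Assume from now on that $2D\ge\tau$, and set
\[
 \zeta=\frac{\lambda}{2+\ln\Lambda},\qquad
 s=\frac{n}{3k}\cdot\Bigl(\frac{\beta}{8\Gamma^2}\Bigr)^{4/\lambda}\cdot\frac1{e\Lambda},
 \qquad\text{where }\Gamma=ek2^k.
\]
Then $\zeta\le\lambda/2$, so $2/(\lambda-\zeta)\le4/\lambda$. Also $\Delta^{2/(\lambda-\zeta)}=\Lambda^{1+1/(1+\ln\Lambda)}\le e\Lambda$. Together these give~\eqref{eq:s}. Since $k\ge2$ and $k\ge\lambda$, we have $8\Gamma^2\le2^{7k}$ and $6ek/\lambda\le2^{5k/\lambda}$. Therefore
\[
 \frac{\zeta s}{2}=\frac{\lambda}{6ek}\Bigl(\frac{\beta}{8\Gamma^2}\Bigr)^{4/\lambda}\frac{n}{\Lambda(2+\ln\Lambda)}\ \ge\ D^*\ \ge\ D.
\]
In particular $s\ge\tau/\zeta>1$. By Proposition~\ref{prop:random}, with probability at least $1-\beta$, Theorem~\ref{thm:main} applies and at most $m/\sqrt n$ constraints are exceptional.

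If $\delta=0$, part~(b) with $u=1-P_f$ proves Theorem~\ref{thm:weak}. For general $\delta$, part~(c) gives $\pE[P_f]\ge1-\delta$ unless $f$ is exceptional. For every $f$, the subinstance $\gen f$ has rank $\tau/2\le D$ and so lies in a closed subinstance. Hence $\pE[P_f]\ge0$ by~\eqref{eq:local}. It follows that
\[
 \pE[\val]\ge(1-1/\sqrt n)(1-\delta)\ge1-\delta-1/\sqrt n,
\]
which proves Theorem~\ref{thm:strong}.
\end{proof}

\appendix

\section{Proof that random instances satisfy the Expansion Assumption}\label{app:random}

\begin{proof}[Proof of Proposition~\ref{prop:random}]
Put $\theta=\beta/(8\Gamma)\le\frac14$. For $1\le c\le3s$, condition~\eqref{eq:s} gives $kc/n<1$ and
\begin{equation}\label{eq:theta}
 \Gamma\Delta\,(kc/n)^{\lambda/2}\le\Gamma\Delta\,(kc/n)^{(\lambda-\zeta)/2}\le\theta.
\end{equation}

Fix a set $F$ of $c$ constraints, and reveal the $kc$ entries of their scopes one at a time. Call an entry a \emph{repeat} if its variable has already appeared. If there are $j$ repeats, then $|N(F)|=kc-j$ and $r(\gen F)=\tau c/2-j$. Suppose $v$ distinct variables have appeared so far, $i$ of them in the current scope. The next entry is then a repeat with probability $(v-i)/(n-i)\le kc/n$. A union bound over the possible sets of repeats gives, for every real $\rho$,
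\[
 \Pr[r(\gen F)\le\rho]\le2^{kc}(kc/n)^{\tau c/2-\rho}.
\]
There are $\binom mc\le(ek\Delta)^c(kc/n)^{-c}$ choices of $F$. So the expected number of sets $F$ of size $c$ with $r(\gen F)\le\rho$ is at most
\begin{equation}\label{eq:count}
 (\Gamma\Delta)^c\,(kc/n)^{\lambda c/2-\rho}.
\end{equation}

First take $\rho=\zeta c/2$. By~\eqref{eq:theta}, the bound~\eqref{eq:count} is at most $\theta^c$. Hence the Expansion Assumption fails with probability at most $\sum_{c\ge1}\theta^c\le2\theta\le\beta/2$.

Next take $\rho=(\tau-1)/2=(\lambda+1)/2$. Now~\eqref{eq:count} equals
\[
 \Gamma\Delta\sqrt{\frac n{kc}}\,\Bigl(\Gamma\Delta\,(kc/n)^{\lambda/2}\Bigr)^{c-1}\le\Gamma\,\theta^{c-1}\frac m{\sqrt n}.
\]
The expected number of exceptional constraints is therefore at most
\[
 \Gamma\frac m{\sqrt n}\sum_{c\ge2}c\,\theta^{c-1}\le4\theta\,\Gamma\frac m{\sqrt n}=\frac\beta2\cdot\frac m{\sqrt n}.
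\]
By Markov's inequality, their number exceeds $m/\sqrt n$ with probability at most $\beta/2$.
\end{proof}

\begin{remark}
Since $(\lambda-\zeta)/2\ge\frac14$, the right side of~\eqref{eq:theta} can be replaced by $\theta\,(c/3s)^{1/4}$. Keeping one such factor in each term of the two sums bounds the failure probability by $O(\beta s^{-1/4})$. So for fixed $k$ and $\beta$, Theorems~\ref{thm:strong} and~\ref{thm:weak} hold with probability $1-o(1)$ whenever $D^*\to\infty$.
\end{remark}

\end{document}
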